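\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\MF}{\mathsf{MF}}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\coker}{coker}
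\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}

\title{$K$-Theory of a Quasi-Homogeneous Hypersurface Singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the relative algebraic $K$-groups of a quasi-homogeneous isolated hypersurface singularity, of any dimension, from its spectrum. Over a perfect field of characteristic $p$ we find the difference of the lengths of consecutive groups. If $p$ does not divide the degree of the equation we find the groups themselves, as sums of Witt vector groups, in all large degrees, and in all degrees when $p$ is large or the singularity is simple. As a consequence we obtain every $K$-group of the category of matrix factorizations of a simple singularity, in characteristic zero or prime to the degree.
\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

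Our starting point is a theorem of Navkal \cite[\S\S 3--4]{Nav}, which lifts the Auslander-Reiten presentation of $K_0'$ to the level of spectra.

\begin{thm}
\label{navkal}
Let $A$ be a complete CM local ring of finite CM type which contains its algebraically closed residue field $k$. Let $V_0=A,V_1,\ldots,V_N$ be the indecomposable maximal CM modules and $\Lambda$ the Auslander algebra. There is a homotopy fiber sequence
\[ K(k)^{N}\longrightarrow K(\Lambda)\longrightarrow K'(A). \]
Its first map is the integer Auslander-Reiten matrix $T:K(k)^N\to K(k)^{N+1}$, followed by the map which on the $l$th factor sends $k$ to the projective $\Lambda$-module corresponding to $V_l$.
\end{thm}

For a hypersurface, one would like to read off the $K$-groups of the category $\MF$ of matrix factorizations. Navkal \cite{Nav} and Holm \cite{Hol} studied degree one, and Tabuada \cite{Tab} treated Kleinian singularities with finite coefficients prime to the characteristic. What these methods do not reach is the relative $K$-theory of the singular point. In characteristic $p$ it has been computed for $k[x]/(x^e)$ by Hesselholt and Madsen \cite{HM}, for $k[x,y]/(xy)$ by Hesselholt \cite{Hes}, and for the cusps $k[x,y]/(y^a-x^b)$ by Hesselholt and Nikolaus \cite{HN}. We know of no such computation for a normal singularity. We treat all quasi-homogeneous isolated hypersurface singularities together.

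Throughout, $k$ is a perfect field and $S=k[x_1,\ldots,x_n]$ is graded by $\deg x_l=q_l\ge 1$. Put $Q=\sum q_l$ and $\m=(x_1,\ldots,x_n)$. We fix a nonzero homogeneous $f\in\m^2$ of degree $h$ such that $R=S/(f)$ is regular away from $\m$. Then $K_m(R)=K_m(k)\oplus K_m(R,\m)$. The \emph{spectrum} of $f$ is the list of rational numbers $\alpha_1,\ldots,\alpha_\mu$ defined by
\[ \Sp(z)=\prod_{l=1}^n\frac{z^{q_l}-z^h}{1-z^{q_l}}=\sum_{a=1}^{\mu}z^{h\alpha_a}. \]
For integers $i$ and $w\geq 1$, set
\[ \nu_i(w)=\#\{a\mid w/h-\alpha_a\text{ is an integer }\le i\}. \]

\begin{thm}
\label{mainp}
Suppose $k$ has characteristic $p>0$, and let $i\in\Z$.
\begin{itemize}
\item[1.] The groups $K_{n+2i}(R,\m)$ and $K_{n+2i-1}(R,\m)$ admit structures of $W(k)$-modules of finite length, and
\[ \len K_{n+2i}(R,\m)-\len K_{n+2i-1}(R,\m)=\sum_{a=1}^\mu\max(0,\,i+\lceil\alpha_a\rceil). \]
\item[2.] Suppose that $(p-1)(i+1)\ge n$, or else that $p\nmid h$ and $p-1>(n-1)h-2Q$. Then $K_{n+2i-1}(R,\m)=0$.
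\item[3.] If the hypothesis of 2.\ holds and $p\nmid h$, then
\[ K_{n+2i}(R,\m)\cong\bigoplus_{w\ge1}W_{v_p(w)+1}(k)^{\oplus(\nu_i(w)-\nu_i(pw))}. \]
\end{itemize}
\end{thm}

The ADE singularities of every dimension satisfy $2Q>(n-1)h$, so for them the theorem gives all the groups as soon as $p\nmid h$. In general some hypothesis is needed in part 2; see Remark \ref{oddexample}. When $p\mid h$ we obtain only lengths and vanishing.

The same method works in characteristic zero, where it is much easier. For cones over smooth projective varieties, closely related formulas are due to Corti\~nas, Haesemeyer, Walker and Weibel \cite{CHWW}.

\begin{thm}
\label{main0}
Suppose $k$ has characteristic zero and the coefficients of $f$ are algebraic over $\mathbb{Q}$. Let $s(m)=\#\{a\mid\alpha_a>(n-m)/2\}$ if $m\equiv n\pmod 2$, and $s(m)=0$ otherwise. Then for all $m\in\Z$,
\[ K_m(R,\m)\cong\bigoplus_{b\ge0}(\Omega^b_{k/\mathbb{Q}})^{\oplus s(m-b)}. \]
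\end{thm}

Write $K(\MF)$ for the cofiber of $K(R)\to K'(R)$. It is unchanged if $R$ is replaced by its completion $\widehat R$, and in positive degrees it gives the $K$-groups of matrix factorizations considered in \cite[\S 3]{Nav}. The next result shows that the groups above are exactly what the Auslander-Reiten matrix misses.

\begin{thm}
\label{mainmf}
Suppose $k$ is algebraically closed, $n\ge2$, and $\widehat R$ has finite CM type. Let $T'$ be $T$ with the row of $V_0$ deleted, and let $C$ be the cofiber of $T':K(k)^N\to K(k)^N$. Then
\[ K'(R)\simeq K(k)\vee C\qquad\text{and}\qquad K(\MF)\simeq C\vee\Sigma K(R,\m). \]
\end{thm}

For example, let $f=x^2+y^3+z^5$ with $k$ algebraically closed of characteristic $p>5$. Then $K_m(\MF)=0$ for odd $m$, and
\[ K_{2c}(\MF)\cong\bigoplus_{\substack{1\le w<30c\\ \gcd(w,30p)=1}}W_{e(w)}(k),\qquad e(w)=\#\{r\ge0\mid p^rw<30c\}. \]

In Section \ref{fibersequence} we identify $K(R,\m)$ with the topological cyclic homology of the positive weight part of $\THH(R)$ with supports at $\m$, and we prove Theorem \ref{main0}. The descent statement needed for this is proved in Appendix \ref{blowup}.

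In Section \ref{matrix} we prove Theorem \ref{mainp}. The new point is that each weight is presented by one square matrix over $W(k)[u,t]/(ut-p)$. For $p\nmid h$ this matrix can be determined without computing any differential. Solving $\can-\varphi$ along the weights $w,pw,p^2w,\ldots$ is the method of Speirs \cite{Spe} and of \cite{HN}. Parts 1 and 2 of the theorem are analogues of results on $K_*(\Z/p^e)$ due to Angeltveit \cite{Ang} and to Antieau, Krause and Nikolaus \cite{AKN}.

Section \ref{examples} contains the proof of Theorem \ref{mainmf} and the resulting groups for simple singularities.

\section{Preliminaries}
\label{preliminaries}

$K$-theory is nonconnective, and $K'$ is the $K$-theory of finitely generated modules. For an invariant $E$, we write $E(A,I)$ for the fiber of $E(A)\to E(A/I)$, and similarly for a closed substack. A localizing invariant $E$ is \emph{truncating} if $E(A)\simeq E(\pi_0A)$ for all connective ring spectra $A$.

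\begin{thm}[{\cite{DGM}, \cite[\S3]{LT}}]
\label{truncating}
The invariants $K^{\mathrm{inf}}=\fib(K\to\TC)$ and $KH$ are truncating. If $E$ is truncating, then $E(A,I)=0$ for every nilpotent ideal $I$ of a ring $A$. Moreover $E(A,I)\simeq E(A',I')$ whenever a surjection $A\to A'$ maps $I$ isomorphically onto $I'$.
\end{thm}

\begin{lem}
\label{idempotent}
If $E$ is truncating and $\epsilon$ is an idempotent in a $k$-algebra $\Lambda$, there is a natural fiber sequence $E(\epsilon\Lambda\epsilon)\to E(\Lambda)\to E(\Lambda/\Lambda\epsilon\Lambda)$.
\end{lem}

\begin{proof}
Up to summands, the Verdier quotient $\mathsf{perf}(\Lambda)/\mathsf{perf}(\epsilon\Lambda\epsilon)$ is the category of perfect modules over a connective dg algebra with $\pi_0=\Lambda/\Lambda\epsilon\Lambda$; see \cite[\S2]{KY}.
\end{proof}

We use cyclotomic spectra as in \cite{NS}, with $\TT$ the circle group. Let $Z$ be a bounded below cyclotomic $\THH(k)$-module. In characteristic zero, $\TC(Z)=Z^{h\TT}$. In characteristic $p$,
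\[ \TC(Z)=\fib(\can-\varphi:Z^{h\TT}\to Z^{t\TT}). \]

In the latter case put $W=W(k)$. By \cite[\S IV.4]{NS} and \cite[\S6]{BMS}, $\THH(k)$ is an algebra over $\Z$ with trivial $\TT$-action, $\pi_*\THH(k)=k[u]$, and
\[ \cA:=\pi_*\THH(k)^{h\TT}=W[u,t]/(ut-p). \]
Here $u$ and $t$ have homotopy degrees $2$ and $-2$. We grade $\cA$-modules by half the homotopy degree, so $\deg u=1$ and $\deg t=-1$. The map $\varphi:\cA\to\cA[t^{-1}]$ is the Frobenius on $W$ and sends $u$ to $t^{-1}$. We have $Z^{h\TT}/t=Z$ and $Z^{t\TT}=Z^{h\TT}[t^{-1}]$, and $\THH(A)/u=\HH(A/k)$ for a $k$-algebra $A$. For commutative $A$, the HKR filtration of $\HH(A/k)$ has graded pieces $\bigwedge^c\LL_A[c]$, where $\LL_A$ is the cotangent complex over $k$.

\begin{thm}[{\cite[Thm. 3.1, Cor. 3.4, Cor. 8.18]{BMS}}]
\label{bms}
The functors $\THH$ and $\bigwedge^c\LL$ satisfy faithfully flat descent. If $k$ has characteristic $p$ and $A$ is smooth over $k$, then $\varphi:\THH(A)\to\THH(A)^{tC_p}$ is an isomorphism on homotopy groups in large degrees.
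\end{thm}

If $A$ is a graded algebra or dg category, then $\THH(A)=\bigoplus_w\THH(A)_w$ as a $\THH(k)$-module with $\TT$-action. The Frobenius is the sum of maps $\varphi_w:\THH(A)_w\to(\THH(A)_{pw})^{tC_p}$; see \cite[\S3 and Appendix A]{AMMN}. We call $w$ the \emph{weight}.

\begin{lem}
\label{induced}
For a $\Z$-graded commutative $k$-algebra $A$ and $w\ge1$, the module $\THH(A)_w$ is naturally a $\TT$-equivariant retract of $\THH(A)\otimes(\TT/C_w)_+$.
\end{lem}

\begin{proof}
The coaction $A\to A[\Z]$ sends $\THH(A)_w$ to the part of $\THH(A)\otimes\THH(\mathbb{S}[\Z])$ of weight $w$ in the second factor. This part is $\THH(A)\otimes(\TT/C_w)_+$. The counit gives the retraction.
\end{proof}

Let $\Omega^l=\Omega^l_{S/k}$, with $dx_l$ of weight $q_l$. If $h$ is invertible in $k$, Euler's relation shows that the partial derivatives of $f$ form a system of parameters. Then $\Sp(z)$ is the Hilbert series of $\Omega^n/df\wedge\Omega^{n-1}$. If $p\mid h$, lift $f$ to a homogeneous polynomial over $W$. By Nakayama's Lemma the lift has an isolated singularity over $W[1/p]$. So in every case $\Sp(z)$ is a polynomial with nonnegative coefficients, and $Q\le h\alpha_a\le nh-Q$.

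\section{The Fiber Sequence}
\label{fibersequence}

Let $U=\Spec R\setminus\{\m\}$. For nonempty $I\subset\{1,\ldots,n\}$, let $R_I$ be obtained from $R$ by inverting the $x_l$ with $l\in I$. Then $\THH(U)=\lim_I\THH(R_I)$ is graded by weight.

\begin{defn}
For $w\ge1$ let $X_w=\fib(\THH(R)_w\to\THH(U)_w)$. Let $X=\bigoplus_{w\ge1}X_w$, a bounded below cyclotomic spectrum.
\end{defn}

Grade $S[\tau]$ by $\deg\tau=-1$. The weighted blow-up of $\Spec S$ is the stack
\[ B=[(\Spec S[\tau]\setminus V(x_1,\ldots,x_n))/\mathbb{G}_m], \]
which maps to $\Spec S$ by $x_l\mapsto\tau^{q_l}x_l$. Let $Y=V(f)$ and $Y_0=V(f,\tau)$ in $B$. The map $Y\to\Spec R$ sends $Y_0$ to $\m$ and identifies $Y\setminus Y_0$ with $U$.

Every closed substack of $B$ is covered by charts $[\Spec A/\mathbb{G}_m]$, one for each $I$, where $A$ has a unit of degree $q=q_1\cdots q_n$. Graded $A$-modules are the same as modules over the ring
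\[ \Mat(A)=(A_{a-b})_{0\le a,b<q}. \]
The perfect complexes supported on $x_l=0$ are generated by the cones of $x_l$ on the line bundles $\cO(j)$. So Thomason's localization argument \cite{TT} applies: a localizing invariant of the substack is the limit over $I$ of its values on the rings $\Mat(A)$.

\begin{thm}
\label{reduction}
There is an equivalence $K(R,\m)\simeq\TC(X)$.
\end{thm}

\begin{proof}
By Theorem \ref{descent}, $K^{\mathrm{inf}}(R,\m)\to K^{\mathrm{inf}}(Y,Y_0)$ is an equivalence. The rings $R_I$ are regular, and $Y$ is a line bundle over $Y_0$. So $K(Y,Y_0)=0$, by equivariant homotopy invariance on each chart \cite{Tho}. Therefore
\[ K(R,\m)\simeq\fib(\TC(R,\m)\to\TC(Y,Y_0)). \]
Since $\THH(R,\m)=\bigoplus_{w\geq1}\THH(R)_w$, it remains to identify $\THH(Y,Y_0)$ with $\bigoplus_{w\ge1}\THH(U)_w$. We do so on each chart.

Give $\Mat(R_I[\tau])$ a weight grading by the exponent of $\tau$. This is compatible with the weights of $R$. All weights are nonnegative, and the weight zero part is $\Mat(R_I)$. Hence $\THH(Y,Y_0)$ is the positive weight part of $\THH(Y)$.

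The localization $\Mat(R_I[\tau^{\pm1}])$ is the endomorphism ring of a graded free $R_I$-module, so its $\THH$ is $\THH(R_I)$, with the same weights. The perfect complexes killed by this localization are generated by the cone of $\tau$. The derived endomorphism algebra of this cone lies in weights $0$ and $-1$, so its $\THH$ vanishes in positive weights. By the localization sequence, $\THH(Y)_w\simeq\THH(U)_w$ for $w\ge1$.
\end{proof}

Next we compute the Hochschild homology of $X_w$. Let $H^l$ be the $l$th cohomology of the Koszul complex $(\Omega^\bullet\otimes R,\,df\wedge)$, graded by the weights of forms. The complex is exact on $U$, so each $H^l$ has finite length. As $R$ has depth $n-1$, we have $H^l=0$ unless $l=n-1$ or $l=n$. Taking Euler characteristics gives
\begin{equation}
\label{hilbert}
\Hilb(H^n)-z^h\Hilb(H^{n-1})=(1-z^h)\Sp(z).
\end{equation}
If $h$ is invertible in $k$, then $H^n=\Omega^n/df\wedge\Omega^{n-1}$, so both $H^n$ and $H^{n-1}$ have Hilbert series $\Sp(z)$. The following is a version with supports of the usual calculation for hypersurfaces \cite{GGRV}.

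\begin{prop}
\label{cotangent}
The weights of $H^{n-1}$ and $H^n$ lie in $[0,nh]$. For $w\ge1$ and all $c,l\in\Z$,
\[ H^l\bigl(R\Gamma_\m(\textstyle\bigwedge^c\LL_R[-c])\bigr)_w\cong H^l_{w-(c-l)h}. \]
\end{prop}

\begin{proof}
Let $\mathcal{K}_c$ be the Koszul complex with $\Omega^l\otimes R$ in degree $l$ and with its weights raised by $(c-l)h$. The differential then preserves weights. Since $\LL_R$ is the cone of $df:R(-h)\to\Omega^1\otimes R$, the complex $\bigwedge^c\LL_R[-c]$ is the quotient of $\mathcal{K}_c$ by the terms with $l>c$.

The only local cohomology of $R$ is $H^{n-1}_\m(R)$, whose top weight is $h-Q$. So $H^{n-1}_\m(\Omega^l\otimes R)$ has weights at most $h$. After the shift, the local cohomology of the terms with $l>c$ has weights at most $0$. In weight $w\geq1$ we may therefore replace $\bigwedge^c\LL_R[-c]$ by $\mathcal{K}_c$. As $\mathcal{K}_c$ has cohomology of finite length, $R\Gamma_\m\mathcal{K}_c=\mathcal{K}_c$. This proves the formula.

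The last equality also shows that $H^l=H^l(\mathcal{K}_l)$ is a subquotient of $H^{n-1}_\m(\Omega^{l-n+1}\otimes R)$, with weights raised by $(n-1)h$. This gives the upper bound $nh$. The lower bound is clear.
\end{proof}

For $l=n-1,n$, let $J^l_w$ be the multiset of integers in which $j$ occurs $\dim H^l_{w-jh}$ times. By the proposition, the HKR graded pieces of $X_w\otimes_{\THH(k)}k$ have one class in degree $l+2j$ for each $j\in J^l_w$, and no others. All these $j$ lie in $[w/h-n,\,w/h]$. So the connectivity of $X_w$ tends to infinity with $w$, and
\begin{equation}
\label{products}
X^{h\TT}\simeq\prod_{w\ge1}X_w^{h\TT},\qquad X^{t\TT}\simeq\prod_{w\ge1}X_w^{t\TT}.
\end{equation}
Reducing (\ref{hilbert}) modulo $z^h-1$ shows that $J_w^{n-1}$ and $J^n_w$ have the same size, which we call $\mu_w$. If $h$ is invertible in $k$, both multisets consist of those numbers $w/h-\alpha_a$ that are integers.

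\begin{proof}[Proof of Theorem \ref{main0}]
First let $k$ be a number field, so that $\THH(k)=k$. The HKR filtration splits. Thus $\pi_*X_w$ has classes in degrees $n-1+2j$ and $n+2j$ for each $j\in J^n_w$. By Lemma \ref{induced}, $\pi_*X_w$ is a free module over $H_*(\TT;k)$. Hence $X_w\simeq V\otimes\TT_+$, where $V$ has one class in degree $n-1+2j$ for each $j\in J^n_w$.

Extending the ground field to an arbitrary $k$ tensors $X_w$ with $\THH(k)$ over the number field, and $\pi_b\THH(k)=\Omega^b_{k/\mathbb{Q}}$. It follows that $X_w^{h\TT}\simeq\Sigma V\otimes\THH(k)$. By Theorem \ref{reduction} and (\ref{products}), $K_m(R,\m)$ has one summand $\Omega^b_{k/\mathbb{Q}}$ for each triple $(a,j,b)$ with $\alpha_a+j>0$ and $n+2j+b=m$.
\end{proof}

\section{The Presentation Matrix}
\label{matrix}

In this section $k$ has characteristic $p$. Define graded $\cA$-modules by
\[ (M_w)_i=\pi_{n+2i}X_w^{h\TT},\qquad L_w=M_w[t^{-1}]. \]
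By Lemma \ref{induced}, $X_w^{t\TT}$ is a retract of $\Sigma Z^{tC_w}$, where $Z=\fib(\THH(R)\to\THH(U))$. This is a module over $\Z^{tC_w}$. So
\begin{equation}
\label{killed}
w\cdot\pi_*X_w^{t\TT}=0.
\end{equation}

\begin{prop}
\label{presentation}
We have $\pi_{n+2i-1}X_w^{h\TT}=0$ for all $i$. There is an exact sequence of graded $\cA$-modules
\[ 0\longrightarrow F'_w\xrightarrow{\ \delta\ }F_w\longrightarrow M_w\longrightarrow0, \]
where $F_w$ is free on generators of degrees $j\in J^n_w$, and $F'_w$ is free on generators of degrees $j-1$ for $j\in J^{n-1}_w$.
\end{prop}

\begin{proof}
We descend from rings with even $\THH$, as in \cite{BMS}. Let $R^\bullet$ be the \v{C}ech nerve of the faithfully flat map
\[ R\longrightarrow R\otimes_Sk[x_1^{1/p^\infty},\ldots,x_n^{1/p^\infty}]. \]
Each $R^s$ is graded by $\Z[1/p]$ and is the quotient of a perfect ring by a regular sequence. So $\HH(R^s/k)$ is concentrated in even degrees, and $\HH_{2c}(R^s/k)=\bigwedge^c\LL_{R^s}[-c]$ is a flat $R$-module. The local cohomology of a flat $R$-module lies in degree $n-1$. Put
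\[ Z^s=\Sigma^{n-1}\bigl(R\Gamma_\m\THH(R^s)\bigr)_w, \]
with local cohomology formed from the localizations at the $x_l$, as for $X_w$. Then $Z^s/u$ is connective and even, with
\[ \pi_{2c}(Z^s/u)=H^{n-1}_\m(\textstyle\bigwedge^c\LL_{R^s}[-c])_w. \]
As $Z^s$ is bounded below, induction on the degree shows that $Z^s$ is connective and even, and that $u$ is injective on $\pi_*Z^s$. Consequently $\pi_*(Z^s)^{h\TT}$ is even, $t$-complete and $t$-torsion free, with reduction $\pi_*Z^s$ modulo $t$.

Let $\cN$ be the cochain complex of the cosimplicial graded $\cA$-module $\pi_*(Z^\bullet)^{h\TT}$. It is derived complete for the maximal homogeneous ideal $(t,u)$, and $\cN\otimes^{L}_\cA k=\cN/(t,u)$. By Theorem \ref{bms}, the part of $\cN/(t,u)$ of degree $c$ is
\[ R\Gamma_\m(\textstyle\bigwedge^c\LL_R[-c])_w[n-1]. \]
By Proposition \ref{cotangent}, $\cN/(t,u)$ has finite dimensional cohomology, in cohomological degrees $0$ and $1$ only. Here $H^0$ has a basis in degrees $c=n-1+j$ for $j\in J_w^{n-1}$, and $H^1$ has a basis in degrees $c=n+j$ for $j\in J^n_w$. We lift these bases, first in cohomological degree $1$ and then in degree $0$. By Nakayama's Lemma for complete complexes, $\cN$ is quasi-isomorphic to a complex $\delta:F'_w\to F_w$ of the stated form, after reindexing by $i=c-n$.

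By Theorem \ref{bms}, $\mathrm{Tot}\,Z^\bullet\simeq\Sigma^{n-1}X_w$. The Bousfield-Kan spectral sequence of $(Z^\bullet)^{h\TT}$ has $E_2=H^*(\cN)$, which lies on two adjacent lines. So it degenerates and converges, and
\[ \pi_{n+2i+1}X_w^{h\TT}=(\ker\delta)_i,\qquad\pi_{n+2i}X_w^{h\TT}=(\coker\delta)_i. \]
By (\ref{killed}), $(\ker\delta)[t^{-1}]$ is killed by $w$. But $\ker\delta$ is a submodule of a free module over the domain $\cA$, so it is zero.
\end{proof}

\begin{prop}
\label{segal}
The Frobenius induces a bijection $M_w[u^{-1}]\to L_{pw}$, semilinear over the Frobenius of $W$.
\end{prop}

\begin{proof}
For a graded $k$-algebra $A$, consider the maps
\[ \varphi_w:\THH(A)_w[u^{-1}]\longrightarrow(\THH(A)_{pw})^{tC_p}. \]
Suppose $A$ is smooth. By Theorem \ref{bms}, $\THH(A)[u^{-1}]\to\THH(A)^{tC_p}$ is an equivalence. It is the composite of $\bigoplus\varphi_w$ with the map $\bigoplus(\THH(A)_{pw})^{tC_p}\to\THH(A)^{tC_p}$, which is injective on homotopy groups. So every $\varphi_w$ is an equivalence. This applies to the rings $R_I$.

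For $A=R$, write $R=S\otimes_{k[y]}k$ with $y\mapsto f$ of weight $h$. Then $\THH(R)$ is the realization of $\THH(S\otimes k[y]^{\otimes\bullet})$. The normalized term of simplicial degree $s$ vanishes in weights less than $sh$. So in weights $w$ and $pw$ the realization is a finite colimit of terms coming from smooth algebras. Thus $\varphi_w$ is an equivalence for $R$ too.

Taking fibers, we get $X_w[u^{-1}]\simeq X_{pw}^{tC_p}$. Since $X_w/u$ is bounded above, so is the fiber of $X_w\to X_w[u^{-1}]$. Hence $\varphi:X_w^{h\TT}\to X_{pw}^{t\TT}$ is an isomorphism on homotopy groups in large degrees. The claim follows because $\varphi(u)=t^{-1}$.
\end{proof}

\begin{lem}
\label{l}
For every $i$, $\len(M_w)_i-\len(L_w)_i=\nu_i(w)$.
\end{lem}

\begin{proof}
Both lengths are finite, because $\delta$ is an injective square matrix. Write $b_+=\max(0,b)$. The lattice $\cA_b$ has colength $b_+$ in $\cA[t^{-1}]_b$, since $u^b=p^bt^{-b}$. Comparing the degree $i$ parts of $F_w$ and $F'_w$ with their localizations, we find that the difference of lengths is
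\[ \sum_{j\in J_w^{n-1}}(i-j+1)_+-\sum_{j\in J_w^n}(i-j)_+. \]
Apply to (\ref{hilbert}) the linear functional that sends $z^{w-jh}$ to $(i-j)_+$ for $j\in\Z$, and all other monomials to $0$. This shows that the expression equals $\sum\bigl((i-j+1)_+-(i-j)_+\bigr)$, summed over the $a$ for which $j=w/h-\alpha_a$ is an integer. That sum is $\nu_i(w)$.
\end{proof}

When $p\nmid h$, these facts are enough to determine $\delta$.

\begin{prop}
\label{tame}
If $p\nmid h$, then $\mu_{pw}=\mu_w$ and $M_w\cong F_w/twF_w$. In particular, with $r=v_p(w)$,
\[ (M_w)_i\cong W_{r+1}(k)^{\oplus\nu_i(w)}\oplus W_r(k)^{\oplus(\mu_w-\nu_i(w))}. \]
\end{prop}

\begin{proof}
Let $\zeta$ be a complex $h$th root of unity. The $l$th factor of $\Sp(z)$ takes the value $(h-q_l)/q_l$ at $\zeta$ if $\zeta^{q_l}=1$, and the value $-1$ otherwise. So $\Sp(\zeta^p)=\Sp(\zeta)$. Since $\mu_w=\frac1h\sum_\zeta\Sp(\zeta)\zeta^{-w}$, we get $\mu_{pw}=\mu_w$.

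The length of $(L_w)_i$ does not depend on $i$. For large $i$ we have $(M_w)_i\cong(L_{pw})_i$ by Proposition \ref{segal}, and $\nu_i(w)=\mu_w$. So by Lemma \ref{l},
\[ \len(L_{pw})_i=\len(L_w)_i+\mu_w. \]
By (\ref{killed}), $L_w=0$ if $p\nmid w$. Hence $(L_w)_i$ has length $r\mu_w$ for all $w$. It is generated by $\mu_w$ elements and killed by $p^r$, so it is isomorphic to $(W/w)^{\mu_w}$.

Thus over $\cA[t^{-1}]$ the matrix $\delta$ is $w$ times an invertible matrix. By Proposition \ref{segal}, over $\cA[u^{-1}]$ it is $pw=u\cdot tw$ times an invertible matrix. So $\delta/tw$ is defined and invertible over both rings. Their intersection is $\cA$, so $\delta/tw$ is invertible over $\cA$. Finally, $(\cA/tw)_b$ is $W/pw$ for $b\ge0$ and $W/w$ for $b<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainp}]
Fix $i$. By Theorem \ref{reduction}, (\ref{products}) and Proposition \ref{presentation}, the groups $K_{n+2i}(R,\m)$ and $K_{n+2i-1}(R,\m)$ are the kernel and cokernel of
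\begin{equation}
\label{complex}
\can-\varphi:\prod_{w\ge1}(M_w)_i\longrightarrow\prod_{w\ge1}(L_w)_i.
\end{equation}
Here $\can$ preserves $w$, while $\varphi$ multiplies it by $p$. If we twist the $W$-module structures in weight $w$ by the $v_p(w)$th power of Frobenius, the map becomes $W$-linear.

Call $w$ \emph{low} if all elements of $J_w^{n-1}\cup J_w^n$ are at most $i$, and \emph{high} if they all exceed $i$. If $w$ is low, the generators of $F_w$ and $F'_w$ have degrees at most $i$. Then $u$ acts bijectively on $M_w$ from degree $i$ upward, and $\varphi:(M_w)_i\to(L_{pw})_i$ is bijective. If $w$ is high, the generators have degrees at least $i$. Then $t$ acts bijectively from degree $i$ downward, and $\can:(M_w)_i\to(L_w)_i$ is bijective.

1. Every $w>h(i+n)$ is high. These weights form an acyclic subcomplex of (\ref{complex}), and the quotient complex has finite length. By Lemma \ref{l}, its Euler characteristic is $\sum_w\nu_i(w)$. This is the number of pairs $(a,j)$ with $j\in\Z$ and $-\alpha_a<j\le i$, which is the stated sum.

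2. We claim that if $w$ is not low, then $p^rw$ is high for all $r\ge1$. Otherwise
\[ w=h(j+\beta),\qquad p^rw=h(j'+\beta'),\qquad j\ge i+1,\quad j'\le i, \]
where $h\beta$ and $h\beta'$ are weights of $H^{n-1}\oplus H^n$. Since $\beta,\beta'\in[0,n]$, we get $p(i+1)\le i+n$, that is, $(p-1)(i+1)<n$. If $p\nmid h$, then $h\beta,h\beta'\in[Q,nh-Q]$, and we also get
\[ p-1\le p^rw-w\le(n-1)h-2Q. \]
So each of the two hypotheses gives a contradiction.

The complex (\ref{complex}) is a product, over the $w$ prime to $p$, of its parts in weights $w,pw,p^2w,\ldots$. For each such $w$, the claim gives an $s\ge0$ such that $p^rw$ is low for $r<s$ and high for $r>s$. Recall that $L_w=0$. The restriction
\[ \can-\varphi:\prod_{r\ne s}(M_{p^rw})_i\longrightarrow\prod_{r\ge1}(L_{p^rw})_i \]
is bijective: one solves for the coordinates with $r<s$ downward using $\varphi$, and for those with $r>s$ upward using $\can$. So this part of (\ref{complex}) is surjective, and its kernel is isomorphic to $(M_{p^sw})_i$.

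3. In the situation just described, $\nu_i(p^rw)$ equals $\mu_w$ for $r<s$ and $0$ for $r>s$. By Proposition \ref{tame},
\[ (M_{p^sw})_i\cong\bigoplus_{r\ge0}W_{r+1}(k)^{\oplus(\nu_i(p^rw)-\nu_i(p^{r+1}w))}. \]
Summing over the $w$ prime to $p$ gives the formula.
\end{proof}

\begin{rem}
\label{oddexample}
Part 2 can fail for small $p$, even when $p\nmid h$. Take $p=2$ and
\[ f=x_1^3+x_2^5+x_3^7+x_4^{11}+x_5^{13},\qquad h=15015. \]
The exponents are pairwise coprime, so $\mu_w\le1$ for all $w$. Both $\alpha=\frac13+\frac25+\frac37+\frac5{11}+\frac6{13}$ and $2\alpha$ belong to the spectrum. For $w=h(\alpha-2)=1171$ we have $J^n_w=\{-2\}$ and $J^n_{2w}=\{-4\}$. Take $i=-3$. By Proposition \ref{tame}, $(M_w)_i=0$ and $(L_{2w})_i=k$, and $\can$ is zero on $(M_{2w})_i$. So $K_{-2}(R,\m)$ surjects onto $k$. Over $\mathbb{Q}$ the same group vanishes, by Theorem \ref{main0}.
\end{rem}

\section{Simple Singularities}
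\label{examples}

\begin{proof}[Proof of Theorem \ref{mainmf}]
Since $K'$ is homotopy invariant, $K(R)\to K'(R)$ factors through $KH(R)$. Since $R$ is positively graded, $KH(R)\simeq K(k)$ \cite{Wei}. Hence $K(R,\m)\to K'(R)$ is null, and
\[ K(\MF)\simeq C'\vee\Sigma K(R,\m), \]
where $C'$ is the cofiber of $KH(R)\to K'(R)$. This much holds for every $f$. A $k$-point of $U$ gives a retraction $K'(R)\to K(U)\to K(k)$, so $K'(R)\simeq K(k)\vee C'$. It remains to prove that $C'\simeq C$.

As $U$ is regular, $C'$ is the cofiber of the map from $KH$ with supports at $\m$ to $K'$ with supports at $\m$. So we may replace $R$ by $\widehat R$. Let $\epsilon\in\Lambda$ be the idempotent of $V_0$, so that $\epsilon\Lambda\epsilon=\widehat R$. The noetherian ring $\Lambda$ has finite global dimension, so $KH(\Lambda)=K(\Lambda)$. The map $KH(\widehat R)\to K'(\widehat R)$ is then the composite
\[ KH(\widehat R)\longrightarrow K(\Lambda)\longrightarrow K'(\widehat R). \]
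Because the singularity is isolated, $\Lambda/\Lambda\epsilon\Lambda$ is finite dimensional. Its semisimple quotient is $k^N$. By Lemma \ref{idempotent} and Theorem \ref{truncating}, the cofiber of the first map is $K(k)^N$. By Theorem \ref{navkal}, the fiber of the second map is $K(k)^N$, and the induced map from this fiber to that cofiber is $T'$. The octahedral axiom gives $C'\simeq C$.
\end{proof}

The groups $\pi_mC$ are easy to list. Write $\coker T'=\Z^b\oplus G$ with $G$ finite. Let $G'$ be the prime-to-$p$ part of $G$, with $G'=G$ in characteristic zero. By Suslin's theorem \cite{Sus}, $K_m(k)$ is divisible for $m\geq1$ and torsion free for even $m$. For odd $m\geq 1$ its torsion subgroup is isomorphic to the group of roots of unity in $k$. Putting $T'$ in Smith normal form, we get
\[ \pi_mC\cong K_m(k)^b\oplus K_{m-1}(k)^b\oplus\begin{cases}G&\text{if }m=0,\\ G'&\text{if }m>0\text{ is even},\\0&\text{otherwise.}\end{cases} \]

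The ADE normal forms have finite CM type \cite{GK} and satisfy $2Q>(n-1)h$. So Theorems \ref{mainp}, \ref{main0} and \ref{mainmf} determine $K_m(R)$, $K'_m(R)$ and $K_m(\MF)$ in terms of the $K$-groups of $k$, for every $m$ and in every dimension, provided $h$ is invertible in $k$. We write out the case of surfaces.

Let $f$ define a rational double point whose root system has rank $N$, Coxeter number $h$ and exponents $m_1,\ldots,m_N$. With the usual weights, $f$ has degree $h$, $Q=h+1$ and $\alpha_a=1+m_a/h$. The matrix $T'$ is the Cartan matrix. Put $G=\coker T'$, and note that $\mu_w$ is the number of exponents congruent to $w$ modulo $h$.

\begin{cor}
\label{rdp}
Suppose $k$ is algebraically closed. The groups $K_m(\MF)$ vanish for $m<0$. For $m\geq0$ they are as follows.
\begin{itemize}
\item[1.] If $k$ has characteristic $p\nmid h$, then $K_m(\MF)=0$ for odd $m$, and
\[ K_{2c}(\MF)\cong G\oplus\bigoplus_{\substack{1\le w<ch\\ p\nmid w}}W_{e(w)}(k)^{\oplus\mu_w},\qquad e(w)=\#\{r\ge0\mid p^rw<ch\}. \]
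\item[2.] If $k$ has characteristic zero, then $K_m(\MF)$ is the direct sum of
\[ (\Omega^{m-2}_{k/\mathbb{Q}}\oplus\Omega^{m-4}_{k/\mathbb{Q}}\oplus\cdots)^{\oplus N} \]
and, when $m$ is even, one copy of $G$.
\end{itemize}
\end{cor}

\begin{proof}
The Cartan matrix is nonsingular, and every prime dividing $|G|$ divides $h$. So $\pi_mC$ is $G$ for even $m\ge0$, and $0$ otherwise. For part 1, apply Theorem \ref{mainp} with $n=3$ and $i=c-2$. Then $\nu_i(w)$ is $\mu_w$ for $w<ch$, and $0$ for $w\ge ch$. For part 2, apply Theorem \ref{main0}, where $s(m)=N$ for odd $m\geq1$ and $s(m)=0$ otherwise.
\end{proof}

\begin{rem}
The example studied in \cite[\S5]{Nav} is the curve $\widehat R=k[[t^2,t^{2l+1}]]$ of type $A_{2l}$. Here $T'$ is invertible over $\Z$, so $K_m(\MF)\cong K_{m-1}(R,\m)$ for all $m$. In characteristic $p\nmid 4l+2$ this group is zero for even $m$, and has length $ml$ for odd $m\geq1$, in agreement with \cite{HN}. In particular $K_1(\MF)$ is built from $l$ copies of the additive group of $k$. One can check this directly, since $K_1(\MF)=k[[t]]^\times/\widehat R^\times$. Only one copy appears in \cite[\S5]{Nav}. The reason is that the rings $k[[t^2,t^{2j+1}]]/(t^2)$ with $0<j<l$ are taken there to be $k$, whereas they have dimension two.
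\end{rem}

\appendix
\section{Descent for a Weighted Blow-Up}
\label{blowup}

We keep the notation of Section \ref{fibersequence}. Land and Tamme proved that truncating invariants of schemes satisfy cdh descent \cite[Appendix A]{LT}. The map $Y\to\Spec R$ is not representable in general, so we give a direct proof of the statement we need.

\begin{thm}
\label{descent}
If $E$ is truncating, then $E(R,\m)\to E(Y,Y_0)$ is an equivalence.
\end{thm}

\begin{proof}
Let $\mathbb{P}=V(\tau)\subset B$ be the weighted projective stack, and let $B_R=V(\tau^hf)\subset B$ be the preimage of $\Spec R$. The map factors as
\[ E(R,\m)\longrightarrow E(B_R,\mathbb{P})\longrightarrow E(Y,Y_0). \]
We show that both arrows are equivalences.

In $S[\tau]$ we have $(\tau^h)\cap(f)=(\tau^hf)$. So the surjection $S[\tau]/(\tau^hf)\to S[\tau]/(f)$ maps the ideal $(\tau^h)$ isomorphically onto its image. Localization and the functor $\Mat$ are exact. Therefore Theorem \ref{truncating} applies on each chart and gives $E(B_R,V(\tau^h))\simeq E(Y,Y\cap V(\tau^h))$. By nil-invariance we may replace $\tau^h$ by $\tau$. Thus the second arrow is an equivalence.

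For the first arrow, let $\mathcal{T}=\cO\oplus\cO(1)\oplus\cdots\oplus\cO(Q-1)$ on $B$. The Koszul complex on $x_1,\ldots,x_n$ is exact on $B$, so $\mathcal{T}$ generates $\mathsf{perf}(B)$. For $j>-Q$,
\[ R\Gamma(B,\cO(j))=\bigoplus_{w\ge0}R\Gamma(\mathbb{P},\cO(j+w))=\bigoplus_{w\ge0}S_{j+w}. \]
So $\mathcal{T}$ is a tilting bundle. Its endomorphism algebra $\Gamma$ is a finitely generated torsion free $S$-module, graded by $w\ge0$. The restrictions of $\mathcal{T}$ to $B_R$ and $\mathbb{P}$ are tilting bundles, with endomorphism algebras $\Gamma/f\Gamma$ and $\Gamma_0$.

Let $\epsilon$ be the idempotent of the summand $\cO$. Then $\epsilon(\Gamma/f\Gamma)\epsilon=R$ and $\epsilon\Gamma_0\epsilon=k$. Lemma \ref{idempotent} gives a map of fiber sequences
\[
\begin{array}{ccccc}
E(R)&\longrightarrow&E(B_R)&\longrightarrow&E(\Gamma/(f,\epsilon))\\
\downarrow&&\downarrow&&\downarrow\\
E(k)&\longrightarrow&E(\mathbb{P})&\longrightarrow&E(\Gamma_0/(\epsilon)).
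\end{array}
\]
Away from $\m$, the algebra $\Gamma$ is a matrix algebra over $S$, in which $\epsilon$ generates the unit ideal. So $\Gamma/(f,\epsilon)$ is finite dimensional, and its positive weight part is nilpotent. Hence the right vertical map is an equivalence, and so is $E(R,\m)\to E(B_R,\mathbb{P})$.
\end{proof}

\end{document}
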